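# Exact Cutoff Dependence of the Effective Theory for Trapped Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the asymptotic cutoff errors of the leading-order effective theory for harmonically trapped bosons in a model space with at most $N$ oscillator quanta. For three bosons with contact interactions and arbitrary scattering length, we prove that the Efimov-like levels obey $E(N)=E+C/\sqrt N+O(N^{-1+\delta})$ for every $\delta>0$. The coefficient $C$ is given explicitly and does not oscillate along the limit cycle. For interactions smeared over a width $\epsilon$ and any number of bosons, the errors decay with the exact exponential rate $[(1-\epsilon^2)/(1+\epsilon^2)]^N$. This replaces the form $e^{-c\sqrt N}$ inferred earlier from numerical data.

## I. INTRODUCTION

Bosons with a large scattering length $a$ are described at low energies by contact interactions [1]. Because of the Efimov effect [2], a three-body coupling is needed at leading order, and it runs along a limit cycle [3].

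In a harmonic trap, the zero-range problem has been solved for two particles [4] and for three bosons at unitarity [5,6]. A general numerical approach is to diagonalize the effective theory in an oscillator basis and refit the couplings for each basis size $N$ [7,8]. Its accuracy depends on an extrapolation in $N$.

Tölle, Hammer, and Metsch [9] examined this extrapolation. For contact interactions, power counting led them to expect errors of order $N^{-1/2}$, and their three-body fits gave an exponent near $-0.6$. For smeared interactions they reported errors of the form $e^{-c\sqrt N}$. They left open why a Gaussian dependence on $\sqrt N$ is seen elsewhere [10].

Several related results are known. Rotureau et al. [11] pointed out that a spectator takes quanta away from the interacting pair, and they fitted the resulting errors for fermions. König et al. [12] derived ultraviolet corrections for two bodies with separable potentials. Kvaal [13] related convergence in the oscillator basis to smoothness. Werner and Castin [14] obtained range corrections to zero-range energies, including a term that breaks Galilean invariance. The form of the free-space limit cycle is known for general separable regulators [15]. To our knowledge, the three-boson error in the scheme of Ref. [9] has not been derived, nor has the scheme been proved to converge.

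In this work, we prove convergence for three bosons at any scattering length and compute the leading error (Theorem 1). Subtracting it leaves an error $O(N^{-1+\delta})$. We also determine the exponential rate for smeared interactions and any particle number (Theorem 2). All results are analytical. The technical estimates are proved in the appendices.

## II. THEORETICAL FRAMEWORK

We use oscillator units and remove the center of mass. The Hamiltonian of Ref. [9] is

$$H=H_0+g^{(2)}\sum_{i<j}V_{ij}+g^{(3)}\sum_{i<j<k}W_{ijk},\tag{1}$$

projected on symmetric states with at most $N$ quanta. Here $V=|f\rangle\langle f|$ acts on the Jacobi coordinate $\vec s_1$ of a pair, and $W=|f\otimes f\rangle\langle f\otimes f|$ acts on the two Jacobi coordinates of a triple. The Gaussian $f$ has the S-wave oscillator coefficients

$$\langle\phi_n|f\rangle=\frac{t^n\phi_n(0)}{(1+\epsilon^2)^{3/2}},\qquad t=\frac{1-\epsilon^2}{1+\epsilon^2},\qquad \phi_n(0)=\frac{\sqrt{w_n}}{\pi^{3/4}},\qquad w_n=\frac{(3/2)_n}{n!}.\tag{2}$$

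The couplings are fitted at each $N$ to a two-body energy $E^{(2)}$ and a three-body energy $E^{(3)}\equiv E_0$. We assume $1/a$ is finite.

Until Sec. III C we consider three bosons in the $0^+$ sector, with $\epsilon=0$ and $N=2M$. On the shell with $2Q$ quanta,

$$H_0-E=2(Q+z),\qquad z=(3-E)/2 .$$

We write $\hat m=m+1$, $\mu=s_0/2$ with $s_0=1.00624\ldots$, and $X\lesssim Y$ if $X=O(M^\delta Y)$ for every $\delta>0$. Estimates are locally uniform in $E$ away from the free levels $3,5,7,\dots$.

### A. Matrix elements

Spectator amplitudes are sequences with the bilinear product $\langle x,x'\rangle=\sum_m w_mx_mx'_m$. The constant sequence is denoted by $\mathbf 1$. Define

$$\tau^*x=\sum_{n,m}\sqrt{w_nw_m}\,x_m\,\phi_n(\vec s_1)\phi_m(\vec s_2),$$

and let $\tau$ be its adjoint. Then $V_{12}=\pi^{-3/2}\tau^*\tau$ and $W=\pi^{-3}\tau^*|\mathbf 1\rangle\langle\mathbf 1|\tau$.

Let $P$ be a cyclic permutation of the particles. We write the contribution of shell $Q$ to the matrix of $\tau(P+P^{-1})\tau^*$ as $\lambda\,p_{mn}(Q)w_n$, with $\lambda=2(4/3)^{3/2}$.

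For $x_m=u^m$, the state $\tau^*x$ is a Gaussian with squeezing matrix $\mathrm{diag}(1,u)$. Two such states with matrices $B,B'$ have overlap $\det(1-BB')^{-3/2}$, and $P$ rotates the Jacobi plane by $2\pi/3$. Hence

$$\sum_{Q,m,n}p_{mn}(Q)\,w_mw_n\,y^Qu^mv^n=\Big(\frac34\Big)^{3/2}\Big[1-\frac y4(1+3u+3v+uv)+y^2uv\Big]^{-3/2}.\tag{3}$$

The coefficients are symmetric in $m,n$ and vanish for $Q<\max(m,n)$.

### B. Renormalization

The two-body condition is $g^{(2)}=-2\pi^{3/2}/\gamma_M$, where $\gamma_M=\sum_{n\le M}w_n/(n+y_2)$ and $y_2=3/4-E^{(2)}/2$. Let $\Pi_M$ project on $Q\le M$, and set

$$\psi[x]=(Q+z)^{-1}\Pi_M(1+P+P^{-1})\tau^*x,\qquad \mathcal D_M(E)x=\gamma_Mx-\tau\psi[x].$$

In components,

$$(\mathcal D_Mx)_m=d^M_mx_m-\lambda\sum_n k^M_{mn}w_nx_n,\tag{4}$$

$$d^M_m=\gamma_M-\sum_{n\le M-m}\frac{w_n}{n+m+z},\qquad k^M_{mn}=\sum_{Q\le M}\frac{p_{mn}(Q)}{Q+z}.$$

The Schrödinger equation says that $\psi=\psi[x]$ with $x=\tau\psi/\gamma_M-g^{(3)}\langle\mathbf 1,\tau\psi\rangle\mathbf 1/(6\pi^3)$. Eliminating $\psi$ gives

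$$\mathcal D_M(E)x=c\mathbf 1,\qquad 6\pi^3c+\gamma_Mg^{(3)}\big(\gamma_M\langle\mathbf 1,x\rangle-c\langle\mathbf 1,\mathbf 1\rangle\big)=0.\tag{5}$$

Thus $g^{(3)}$ is an energy-independent Möbius function of $c/\langle\mathbf 1,x\rangle$. At a pole of $g^{(3)}$, the Hamiltonian is understood to be restricted to $\psi(0,0)=0$.

Let $(x,c)$ and $(x',c')$ be nonzero solutions of the first equation at energies $E$ and $E'$. They belong to the same $g^{(3)}$ exactly when the following quantity vanishes:

$$\begin{aligned}J_M(E,E')&=c\langle\mathbf 1,x'\rangle-c'\langle\mathbf 1,x\rangle=\langle x',[\mathcal D_M(E)-\mathcal D_M(E')]x\rangle\\&=-\tfrac16(E-E')\langle\psi[x'],\psi[x]\rangle.\end{aligned}\tag{6}$$

The ratio $c/\langle\mathbf 1,x\rangle$ is never $0/0$. Indeed, $c=0=\langle\mathbf 1,x\rangle$ would make $J_M$ vanish along the analytic family of solutions constructed in Sec. II D, and so force $\psi[x]=0$. By Eq. (5), this implies $x=0$.

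To expand the diagonal part, use $\sum_{n\le\ell}w_n/(n+\frac12)=2w_\ell$. This gives

$$d^M_m=2(w_M-w_{M-m})+Z_{M-m}(m+z)-Z_M(y_2),\qquad Z_\ell(y)=\sum_{n\le\ell}\frac{(y-\frac12)w_n}{(n+\frac12)(n+y)}.$$

Here $Z_\infty(y)=2\sqrt\pi\,\Gamma(y)/\Gamma(y-\frac12)$, and $Z_\infty(y_2)=\sqrt{2\pi}/a$ [4]. Since $w_n=2\sqrt{n/\pi}\,[1+O(1/n)]$, we find for $0\le m\le M$

$$\begin{aligned}d^M_m-d^\infty_m&=\frac{2}{\sqrt{\pi M}}\Big(E-E^{(2)}-m-\frac32\Big)+O(\hat m^2M^{-3/2}),\\ \partial_E(d^M_m-d^\infty_m)&=\frac2{\sqrt{\pi M}}+O(\hat mM^{-3/2}),\qquad \partial_Ed^M_m=O(\hat m^{-1/2}).\end{aligned}\tag{7}$$

If $m\to\infty$ with $m/M\to q^2\in[0,1]$, the sums become integrals and

$$\frac{d^M_m}{2\sqrt{\pi m}}\to d(q)=\frac2{\pi q}\int_0^q\arccos p\,dp\ \ge\ \frac2\pi,\qquad d(0)=1.\tag{8}$$

For the exchange part, define $T=\max(\hat m,\hat n)$, $T_M=\max(T,M)$, the tail $\bar k=k^\infty-k^M$, and

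$$L_\Lambda(q,p)=\ln\frac{\min(q^2+p^2+qp,\ 3\Lambda^2/4)}{\min(q^2+p^2-qp,\ 3\Lambda^2/4)}.$$

Appendix A proves the following properties.

- **(K1)** $|k^M_{mn}|\le C\,[1+|\ln(\hat m/\hat n)|]/T$ for all $M\le\infty$.
- **(K2)** If $\nu\to\infty$ and $(m,n,M)/\nu\to(q^2,p^2,\Lambda^2)$ with $q,p>0$ and $\Lambda\le\infty$, then $\nu k^M_{mn}\to3L_\Lambda(q,p)/(8qp)$.
- **(K3)** $k^\infty_{mn}=3L_\infty(q,p)/(8qp)+O(T^{-2})$ for $m=\lfloor q^2\rfloor\ge1$ and $n=\lfloor p^2\rfloor$.
- **(K4)** $\bar k_{mn}=O(T_M^{-1}\ln T_M)$, $\partial_E\bar k_{mn}=O(T_M^{-2}\ln T_M)$, and $\partial_Ek^M_{mn}=O(T^{-2}\ln 2T)$.
- **(K5)** $\sum_{n\ge0}\hat n^{-1/2}|\bar k_{mn}-\bar k_{0n}|\lesssim\hat m^{1/2}/M$ for $m\le M$.

### C. Zero-range spectrum

The equation $\mathcal D_\infty(E)x=0$ is the Skorniakov–Ter-Martirosian equation [16] in the oscillator basis. It expresses the Bethe–Peierls condition for $\psi[x]$.

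We call $x$ *admissible* if $x_m=O(\hat m^{-1/2-\delta})$ for some $\delta>0$. Then $\psi[x]$ is normalizable, because $\sum_nw_n|n+m+z|^{-2}=O(\hat m^{-1/2})$. Moreover, $\psi[x]\ne0$ for $x\ne0$. Otherwise the source $\sum_m\sqrt{w_m}x_m\phi_m$ would be supported at the origin, and $x_m$ would be a polynomial in $m$.

**Lemma 1.** Every admissible solution satisfies

$$m\,x_m=\sum_\pm A_\pm m^{\pm i\mu}\big(1+c_\pm m^{-1/2}\big)+O(m^{-1+\delta})$$

for all $\delta>0$, where $c_\pm$ depend only on $a$. If two solutions, possibly at different energies, have the same amplitudes $A_\pm$, their difference $\eta$ obeys

$$\eta_m=O(\hat m^{-2+\delta}),\qquad \sum_{m\ge0}w_m\eta_m=0.\tag{9}$$

For real solutions with $mx_m\simeq A\sin(\mu\ln4m-\vartheta)$, and likewise for $x'$,

$$\langle x',[\mathcal D_\infty(E)-\mathcal D_\infty(E')]x\rangle=4\chi AA'\sin(\vartheta-\vartheta'),\tag{10}$$

where

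$$\chi=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}2-\frac\pi6\coth\frac{\pi s_0}6\approx1.353 .$$

The proof is in Appendix B.

Let $\mathcal E$ consist of the free levels and the real energies that have a nonzero solution with $A_\pm=0$. The latter are the universal levels, which do not depend on the three-body parameter.

The set $\mathcal E$ can accumulate only at free levels. To see this, note that its universal states are mutually orthogonal by Eq. (10). Near any other energy, the bound $x_m=O(1/\hat m)$ of Lemma 1 makes the normalized solutions a compact set, which cannot contain infinitely many orthogonal states.

For real $E\notin\mathcal E$, Eq. (10) with $E=E'$ shows that the solution space has dimension at most one. We show below that the dimension is one. We normalize the solution $b(E)$ by

$$b_m(E)=m^{-1}\sin\big(\mu\ln4m-\vartheta(E)\big)+O(m^{-3/2}).\tag{11}$$

The zero-range levels $E_j$ are those that share the short-distance phase of $E_0$ [17]:

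$$\vartheta(E_j)=\vartheta(E_0)\pmod\pi.$$

### D. Error analysis

The main difficulty is that the truncation changes $\mathcal D_M$ by a relative amount of order one near $m=M$. The next lemma shows that this region cannot support additional solutions.

**Lemma 2.** Let $E_*\notin\mathcal E$ be real. Choose $m_0$ so that no nonzero admissible solution at $E_*$ has $x_{m_0}=0$, and let $0<\delta<1/2$. For all large $M$, all complex $E$ near $E_*$, and all $(x,c)$,

$$\sup_m\hat m^{1/2+\delta}|x_m|+M^\delta|c|\le C\Big(|x_{m_0}|+\sup_m\hat m^\delta|(\mathcal D_Mx)_m-c|\Big).\tag{12}$$

The proof is in Appendix C.

The square linear system $\mathcal D_Mx=c\mathbf 1$, $x_{m_0}=1$ therefore has a unique solution, analytic in $E$ and uniformly admissible. A subsequence converges termwise to a nonzero admissible solution $b$ of $\mathcal D_\infty b=0$.

Restrict $b$ to $m\le M$. Its residual is

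$$r_m\equiv(\mathcal D_Mb)_m=(d^M_m-d^\infty_m)b_m+\lambda\sum_{n\ge0}\bar k_{mn}w_nb_n.\tag{13}$$

Lemma 1, Eq. (7), and (K4) give $r_m\lesssim M^{-1/2}$. Applying Eq. (12) to $e=x-b$, we obtain

$$e_m\lesssim M^{-1/2}\hat m^{-1/2},\qquad c\lesssim M^{-1/2}.\tag{14}$$

Consequently $b$ is analytic in $E$, and so are its amplitudes, which are bounded linear functionals of the solution. We rescale $x$ and $b$ by a common analytic factor so that Eq. (11) holds.

Now insert Eq. (14) into the second form of Eq. (6) and use Eq. (7) and (K4). Uniformly for complex $E$ near $E_*$,

$$J_M(E,E_0)-4\chi\sin\big(\vartheta(E)-\vartheta(E_0)\big)\lesssim M^{-1/2}.\tag{15}$$

The last form of Eq. (6) also holds for $M=\infty$. It gives $4\chi\,\partial_E\vartheta=-\|\psi[b]\|^2/6<0$.

## III. RESULTS

### A. Three identical bosons

**Theorem 1.** Let $E_0\notin\mathcal E$. Let $I$ be a compact interval disjoint from $\mathcal E$ whose endpoints are not zero-range levels. For all large even $N$, the $0^+$ model-space eigenvalues in $I$ are simple and correspond one-to-one to the zero-range levels $E_j\in I$. For every $\delta>0$,

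$$E_j(N)=E_j+\frac{C_j}{\sqrt N}+O(N^{-1+\delta}),\qquad C_j=\frac{\Sigma_j}{\sqrt{2\pi}\,\chi\,|\partial_E\vartheta(E_j)|},\tag{16}$$

where $\Sigma_j$ is the absolutely convergent series

$$\Sigma_j=\sum_{m=0}^\infty w_m\Big[\Big(E_j-E^{(2)}-m-\tfrac32\Big)b_m(E_j)^2-\Big(E_0-E^{(2)}-m-\tfrac32\Big)b_m(E_0)^2\Big].\tag{17}$$

*Proof.* The eigenvalues are the zeros of $J_M(\cdot,E_0)$, and they are simple by Lemma 2. The zeros of the limit in Eq. (15) are simple, so Hurwitz's theorem gives the correspondence. It remains to evaluate $J_M(E_j,E_0)$.

Let unprimed quantities refer to $E_j$ and primed ones to $E_0$. Choose the sign of $b$ so that $b$ and $b'$ have equal amplitudes. Then $\eta=b-b'$ obeys Eq. (9).

Put $\Delta=\mathcal D_M-\mathcal D_M'$. We insert $x=b+e$ and $x'=b'+e'$ into $\langle x',\Delta x\rangle$, and use $\mathcal D_Me=c\mathbf 1-r$ and $\mathcal D'_Me'=c'\mathbf 1-r'$. This gives the exact identity

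$$J_M=\langle b,r\rangle-\langle b',r'\rangle+\langle r-r',e+e'\rangle-(c+c')\langle\eta,\mathbf 1\rangle+\langle e',\Delta e\rangle,\tag{18}$$

where all products run over $m\le M$.

*The last two terms.* Equation (9) gives $\langle\eta,\mathbf 1\rangle\lesssim M^{-1/2}$, so the fourth term is $\lesssim M^{-1}$. By Eqs. (7) and (14) and (K4),

$$\langle e',\Delta e\rangle\lesssim M^{-1}\Big(\sum_{m\le M}\hat m^{-1}+\sum_{m,n\le M}T^{-2}\Big)\lesssim M^{-1}.$$

*The third term.* The sum rule in Eq. (9) allows a subtraction:

$$\rho_m\equiv\sum_n\bar k_{mn}w_n\eta_n=\sum_n(\bar k_{mn}-\bar k_{m0})w_n\eta_n .$$

Using (K5) for $n\le M$ and (K4) for $n>M$, we get

$$\sum_{m\ge0}\hat m^{-1/2}|\rho_m|\lesssim M^{-1}\sum_{n\le M}\hat n^{-1+\delta}+M^{-1/2}\sum_{n>M}n^{-3/2+\delta},$$

and hence, since $\delta$ is arbitrary,

$$\sum_{m\ge0}\hat m^{-1/2}|\rho_m|\lesssim M^{-1}.\tag{19}$$

By Eq. (13), $r_m-r'_m$ has three parts. The diagonal part is $\lesssim M^{-1/2}/\hat m$, the second part is $\lambda\rho_m$, and the part containing $\bar k-\bar k'$ is $\lesssim M^{-3/2}$. Hence $\sum_{m\le M}|r_m-r'_m|\lesssim M^{-1/2}$. Since $w_me_m$ and $w_me'_m$ are $\lesssim M^{-1/2}$, the third term is $\lesssim M^{-1}$.

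*The first two terms.* Their exchange part is a sum, with weight $\lambda w_mw_n$ over $m\le M$ and $n\ge0$, of

$$\eta_m\bar k_{mn}b_n+b'_m\bar k_{mn}\eta_n+b'_m(\bar k_{mn}-\bar k'_{mn})b'_n.$$

The second contribution is $\lesssim M^{-1}$ by Eq. (19). So is the first, since extending its sum to $m>M$ costs $\lesssim M^{-1}$ by (K4). The third is $\lesssim M^{-1}$ by (K4).

In the diagonal part we insert Eq. (7) and use $b_m^2-b_m'^2=O(\hat m^{-3+\delta})$. The remainders in Eq. (7) and the tail $m>M$ of the series each contribute $\lesssim M^{-1}$. Therefore

$$J_M(E_j,E_0)=\frac{2\Sigma_j}{\sqrt{\pi M}}+O(M^{-1+\delta}).$$

Finally, Eq. (15) and Cauchy's estimate give $\partial_EJ_M=4\chi\,\partial_E\vartheta+O(M^{-1/2+\delta})$ near $E_j$. Solving $J_M=0$ and setting $M=N/2$ yields Eq. (16). ∎

The coefficient $C_j$ is independent of $N$, although $g^{(3)}$ oscillates and passes through poles. The leading error can therefore be removed without knowing $C_j$:

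$$2E_j(4N)-E_j(N)=E_j+O(N^{-1+\delta}).$$

The factor in Eq. (17) has two parts. The pair energy $E-2m-\frac32$, measured from $E^{(2)}$, acts as an effective range. The remaining term $+m$ is the spectator effect noted in Ref. [11].

### B. Unitary limit

For $1/a=0$, the normalizable solution in the Efimov channel has the hyperradial function $F(R)\propto R^{-1}W_{E/2,i\mu}(R^2)$, where $W$ is the Whittaker function [5,6]. It solves

$$-\tfrac12\big(F''+F'/R+s_0^2F/R^2\big)+\tfrac12R^2F=EF.\tag{20}$$

Its pair singularity has the coefficient $F(s_2)/s_2$, so that

$$F\propto\sum_mb_m\,R\,L_m^{(1/2)}(R^2)\,e^{-R^2/2}.\tag{21}$$

Multiplying Eq. (20) by $R^2$ and using the Laguerre recurrences gives

$$(m+\tfrac32)(m+z)(b_{m+1}-b_m)-m(m+z-\tfrac32)(b_m-b_{m-1})=-(1+\mu^2)b_m.$$

This is the recurrence of the continuous dual Hahn polynomials [18]. Thus

$$b_m=\frac{2\mu|\Gamma(z-1+i\mu)|}{\Gamma(z)}\,{}_3F_2\big(-m,1+i\mu,1-i\mu;\tfrac32,z;1\big),\qquad \vartheta=\arg\Gamma\Big(\frac{1-E}2+i\mu\Big).\tag{22}$$

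The normalization and phase follow from the singularity at $u=1$ of the generating function [18]

$$\sum_mw_m\,{}_3F_2\;u^m=(1-u)^{-1/2+i\mu}\,{}_2F_1(1+i\mu,z-1+i\mu;z;u).$$

Equations (16), (17), and (22) make $C_j$ fully explicit.

The coefficient can also be written as an integral. For large $m$, the basis functions in Eq. (21) approach $\sin(2\sqrt mR)/\sqrt\pi$. The series therefore oscillates in $\ln R$ at small $R$, with squared amplitude $2\tanh(\pi s_0/2)/s_0$.

Let $F_j$ and $F_0$ have unit amplitude. Multiplication by $2m+\frac32$ acts on $F$ as $(R^2-\partial_R^2)/2$. Parseval's identity, Eq. (20), and an integration by parts give

$$\begin{aligned}C_j=\frac{\sqrt2\tanh(\pi s_0/2)}{\pi s_0\chi|\partial_E\vartheta(E_j)|}\int_0^\infty dR\,\Big[&(2E_j-4E^{(2)}-3)F_j^2-(2E_0-4E^{(2)}-3)F_0^2\\&-\big(\tfrac12+s_0^2\big)\frac{F_j^2-F_0^2}{R^2}\Big].\end{aligned}\tag{23}$$

There are no boundary terms, because $F_j^2-F_0^2=O(R^2)$.

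This form shows that the exponent $1/2$ is sharp. Let $E_j$ be the $j$th level above $E_0$, and let $E_0\to-\infty$. After rescaling $R$, the trap drops out of Eq. (20), and $F_j$ tends to a multiple of $K_{is_0}(\sqrt{2|E_j|}\,R)$. The small-$R$ series and the exponential decay are uniform in this limit. The resulting integrals follow from [19]

$$\int_0^\infty r^{-\alpha}K_{is_0}^2(r)\,dr=\frac{\Gamma(\frac{1-\alpha}2)^2\,|\Gamma(\frac{1-\alpha}2+is_0)|^2}{2^{2+\alpha}\,\Gamma(1-\alpha)}.$$

Its continuation vanishes at $\alpha=2$, so the last term of Eq. (23) does not contribute at leading order. With $|\partial_E\vartheta|\simeq s_0/(2|E|)$ we obtain

$$C_j\simeq\frac{1-\operatorname{sech}\pi s_0}{s_0\chi}\,|E_j|\Big(\sqrt{|E_0|}-\sqrt{|E_j|}\Big)>0.\tag{24}$$

Equation (23) is analytic in $E_0$. Hence, for each $j\ge1$, $C_j$ vanishes at most on a discrete set of renormalization energies.

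The linear range correction to unitary trimers vanishes in free space [20]. The error (24) therefore comes entirely from the spectator effect. It also quantifies, in this regime, the growth of the errors with $|E^{(3)}|$ observed in Ref. [9].

### C. Any number of bosons with smeared interactions

Let $0<\epsilon<1$. We fix the particle number $A\ge2$, the angular momentum, and the parity.

**Theorem 2.** For fixed couplings, every eigenvalue satisfies $E(N)-E=O\big((t+\delta)^N\big)$ for all $\delta>0$. If $E$ is simple and is not a level of $H_0$, then

$$\limsup_{N\to\infty}\,[E(N)-E]^{1/N}=t=\frac{1-\epsilon^2}{1+\epsilon^2}.\tag{25}$$

The upper bound also holds for running couplings, provided their limits are finite and the fitted three-body level is simple with $\langle W\rangle\neq0$.

*Proof.* Let $\mathcal N$ count the quanta, and let $\mathcal V=H-H_0$, which is bounded. By Eq. (2), the part of $\mathcal V$ that changes $\mathcal N$ by $2j$ has norm at most $C(1+|j|)t^{|j|}$.

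We use exponential weights in the manner of Combes and Thomas [21]. Take $1<\rho<t^{-1/2}$ and $\omega=\rho^{\min(\mathcal N,\ell)}$. Summing over $j$ gives $\|\omega\mathcal V\omega^{-1}\|\le B$, uniformly in $\ell$. An eigenstate therefore satisfies

$$\|(H_0-E)\omega\psi\|\le B\|\omega\psi\|.$$

The shells with $H_0-E>2B$ contribute at most $\frac12\|\omega\psi\|$ to this last norm. Thus $\|\omega\psi\|$ is bounded uniformly in $\ell$, and $\|H_0\rho^{\mathcal N}\psi\|<\infty$.

The Rayleigh–Ritz error of a simple eigenvalue is bounded above and below by constant multiples of the squared best-approximation error in the energy norm [22]. For a multiple eigenvalue, the upper bound holds with the maximum over the eigenspace. Here that squared error is equivalent to $\|H_0^{1/2}\psi_{>N}\|^2$, where $\psi_{>N}$ is the part of $\psi$ with more than $N$ quanta. It is $O(\rho^{-2N})$, which proves the upper bound.

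Suppose that the limit superior in Eq. (25) were smaller than $t$. By the lower Rayleigh–Ritz bound, $\Psi=t^{-\mathcal N/2}\psi$ would lie in the domain of $H_0$. Then

$$t^{-\mathcal N/2}\mathcal V\psi=-(H_0-E)\Psi$$

would be square integrable. By Eq. (2), however, $t^{-\mathcal N/2}f$ is a multiple of the delta function. The left side is thus a distribution supported where two particles coincide, and it must vanish. This makes $E$ a level of $H_0$, a contradiction.

For running couplings, the explicit sum for $1/g^{(2)}$ gives $g^{(2)}(N)-g^{(2)}(\infty)=O(\rho^{-2N})$. The fitted three-body level has a derivative with respect to $g^{(3)}$ that stays away from zero. So $g^{(3)}$ converges at the same rate. Since $V$ and $W$ are bounded, these changes shift any eigenvalue by $O(\rho^{-2N})$. ∎

For two bosons with running coupling, the prefactor is also accessible. Subtracting the quantization conditions for $E$ and $E^{(2)}$ gives

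$$\sum_{n\le N/2}\frac{w_nt^{2n}}{(2n+\frac32-E)(2n+\frac32-E^{(2)})}=0.$$

The roots are simple. The error of each predicted level is therefore asymptotically a nonzero multiple of $\sum_{n>N/2}n^{-3/2}t^{2n}$, and hence of $N^{-3/2}t^N$.

This excludes $e^{-c\sqrt N}$ as the asymptotic law. Since $t^N\approx e^{-2\epsilon^2N}$, the error is Gaussian in the momentum cutoff, in line with Refs. [10,12]. For $\epsilon^2N\ll1$ the same sum behaves as $N^{-1/2}$. This crossover may account for the fit in Ref. [9].

## IV. CONCLUSION AND OUTLOOK

We have derived both convergence laws of the model-space effective theory. For three bosons with contact interactions, the Efimov-like levels converge at every scattering length, with no spurious levels in any fixed window that avoids $\mathcal E$. Their leading error is $C_j/\sqrt N$, with the explicit coefficient (16), and its removal leaves $O(N^{-1+\delta})$. For smeared interactions, the rate is $t^N$ for any number of bosons.

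Theorem 1 does not cover the levels in $\mathcal E$, nonzero angular momentum, or contact interactions with $A\ge4$. We have also not determined the term of order $1/N$. It may depend on the position along the limit cycle, which would affect extrapolations with quadratic polynomials in $N^{-1/2}$.

## APPENDIX A: ESTIMATES FOR THE EXCHANGE KERNEL

Expanding Eq. (3) in $u$ and $v$ gives

$$G(y)\equiv\sum_Qp_{mn}(Q)y^Q=\Big(\frac3{4-y}\Big)^{3/2}\Big(\frac{3y}{4-y}\Big)^{m+n}{}_2F_1\big(-m,-n;\tfrac32;\zeta\big),\qquad\zeta=\frac{4(1-y)^2}{9y}.\tag{A1}$$

**Bound on the unit circle.** For $y=e^{i\theta}$, put $\tan\beta=\frac43|\sin\frac\theta2|$. Then $|G|=|U(\beta)|\cot\beta$, where

$$U=\sin\beta\,(\cos\beta)^{m+n+1/2}\,{}_2F_1\big(-m,-n;\tfrac32;-\tan^2\beta\big).$$

This is a Jacobi polynomial with parameters $(\frac12,|m-n|)$ in Liouville form [23]. It satisfies $U(0)=0$, $U'(0)=1$, and $U''+\Omega^2U=0$, with

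$$\Omega^2=\Omega_0^2-\big[(m-n)^2-\tfrac14\big]\tan^2\beta,\qquad\Omega_0^2=(2m+\tfrac32)(2n+\tfrac32)+\tfrac14.$$

We apply Sonin's monotonicity argument. Let $m\ne n$. Below the turning point, $U'^2+\Omega^2U^2$ decreases, so $|U'|\le1$ and $|U|\le1/\Omega$. For $0<h<1$, convexity of the tangent gives $\Omega^2((1-h)\beta)\ge h\Omega_0^2$. Thus

$$|U(\beta)|\le h\beta+\frac1{\Omega_0\sqrt h}.$$

Choosing $h=(\Omega_0\beta)^{-2/3}$ when $\Omega_0\beta>1$, we obtain $|U|\le\beta\min\{1,2(\Omega_0\beta)^{-2/3}\}$. Beyond the turning point, $U^2$ is convex and vanishes at $\pi/2$. It therefore decreases, and the bound persists.

For $m=n$, the quantity $U^2+U'^2/\Omega^2$ decreases. This gives $|U|\le1/\Omega_0$ and $|U'|\le C$ for $\tan\beta\le4/3$. In all cases,

$$|G(e^{i\theta})|\le C\big(1+\sqrt{\hat m\hat n}\,|\theta|\big)^{-2/3},\qquad|\theta|\le\pi.\tag{A2}$$

**(K1) and (K2).** Write

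$$k^M_{mn}=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,G(e^{i\theta})\sum_{Q=\max(m,n)}^M\frac{e^{-iQ\theta}}{Q+z}.$$

Summation by parts bounds the inner sum by $C\ln(1+1/(T|\theta|))$. Together with Eq. (A2), this gives (K1).

For $\theta=\xi/\nu$, the series in Eq. (A1) converges to

$$e^{\frac43i\xi(q^2+p^2)}\,\frac{\sin(\frac43\xi qp)}{\frac43\xi qp}.$$

This is the characteristic function of the uniform distribution between the points $\frac43(q^2+p^2\pm qp)$. By dominated convergence, $\nu k^M_{mn}$ tends to the average of $s^{-1}\Theta(\Lambda^2-s)$ over that interval. This is (K2).

**(K3).** For large $T$, we have $k^\infty_{mn}=\int_0^\infty e^{-sz}G(e^{-s})\,ds$. The bound ${}_2F_1\le(1+\sqrt\zeta)^{m+n}$ gives $0\le G\le e^{-s(m+n)/2}$. The range $s\ge s_1>0$ is therefore exponentially small.

For $s<s_1$, replace the falling factorials in ${}_2F_1$ by powers. The error is at most $CT\zeta e^{2\sqrt{mn\zeta}}$. Hence, for small $s_1$ and some $c_1>0$,

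$$e^{-sz}G=e^{-\frac43s(m+n)}\,\frac{\sinh(\frac43s\sqrt{mn})}{\frac43s\sqrt{mn}}+O\big((s+Ts^2)e^{-c_1Ts}\big).$$

Integration gives (K3) at $q^2=m$, $p^2=n$. The derivatives of $L_\infty/(qp)$ with respect to $q^2$ and $p^2$ are $O(T^{-2})$, so it holds on the whole cell.

**(K4).** Since $|G|\le C$ on the circle, the Dirichlet kernel bound gives $\sum_{Q\le\ell}p_{mn}(Q)=O(\ln(\ell+2))$. These partial sums vanish for $\ell<\max(m,n)$. Summation by parts against $(Q+z)^{-1}$ or $(Q+z)^{-2}$ gives (K4).

**(K5).** Extracting $u^m$ from Eq. (3) gives

$$\sum_{Q,n}p_{mn}(Q)w_nX^{Q-n}Y^n=\Big(\frac{4D}3\Big)^{-3/2}\Big(1-\frac{(1-X)(1-Y)}D\Big)^m,\qquad D=1-\frac X4-\frac{3Y}4.$$

Take $|X|=e^{3h}$ and $|Y|=e^{-h-3h^2}$, with small real $h$ of either sign. Then $1-|X|/4-3|Y|/4=3h^2/4+O(h^3)>0$. So $D$ has no zero in the polydisc, and on its distinguished boundary

$$\operatorname{Re}D\ge c_2\big(h^2+|1-X|^2+|1-Y|^2\big),\qquad c_2>0 .$$

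Cauchy's estimate yields

$$|p_{mn}(Q)|\le C^{\hat m}|h|^{-3}\exp\big[-h(3Q-4n)+3h^2n\big].$$

Let $\hat m\le M^{1-3\delta}$ and $|h|=M^\delta\sqrt{\hat m/M}$. For $n\le M$, the terms with $|3Q-4n|\ge6|h|M$ then sum to less than any power of $1/M$. The same holds for $p_{0n}$. There are three ranges of $n$.

- For $4n<3M-6|h|M$, both $\bar k_{mn}$ and $\bar k_{0n}$ are negligible.
- For $4n>3M+6|h|M$, both $k^M_{mn}$ and $k^M_{0n}$ are negligible, and they vanish for $n>M$. By (K3), $\bar k_{mn}-\bar k_{0n}=O(\hat m/n^2)$. This range contributes $O(\hat mM^{-3/2})$.
- The remaining $O(|h|M)$ values of $n$ each contribute $O(M^{-3/2}\ln M)$ by (K4).

The total is $O(M^{2\delta}\hat m^{1/2}/M)$. For $\hat m>M^{1-3\delta}$, the same bound follows directly from (K4). This proves (K5).

## APPENDIX B: ASYMPTOTICS OF THE ZERO-RANGE SOLUTIONS

We follow the Mellin method of Danilov [17]. Put $\kappa=4/(\sqrt3\pi)$ and

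$$(\mathcal K\varphi)(q)=\kappa\int_0^\infty L_\infty(q,p)\varphi(p)\,\frac{dp}p.$$

Under the transform $\tilde\varphi(s)=\int\varphi\,q^{-s-1}dq$, this operator becomes multiplication by

$$K(s)=\frac8{\sqrt3}\,\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}.$$

In the strip $|\operatorname{Re}s|<3$, the only roots of $K(s)=1$ are the simple roots $\pm is_0$ [1,6]. If $g=(1-\mathcal K)\varphi$, then

$$\varphi(q)=g(q)+\int\frac{ds}{2\pi i}\,q^s\,\tilde g(s)\,\frac{K(s)}{1-K(s)}.\tag{B1}$$

The last factor decays exponentially in $\operatorname{Im}s$, so contour shifts give pointwise estimates.

For an admissible solution, set $\varphi(q)=\frac{\sqrt\pi}2q\,w_mx_m$ with $m=\lfloor q^2\rfloor$. Then $\varphi=mx_m[1+O(1/m)]$, and the integral of $\varphi$ over the $m$th cell is $\frac{\sqrt\pi}4w_mx_m$.

Suppose that $\varphi=O(q^\sigma)$ at infinity, with $0\le\sigma<1$. Equation (4) and (K3) give

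$$g(q)=\frac{\varphi(q)}{\sqrt2\,a\,q}+O(q^{\sigma-2})\qquad(q\ge1),\tag{B2}$$

while $g=O(q\ln(2/q))$ for $q<1$. Start with the contour of Eq. (B1) in $\sigma<\operatorname{Re}s<1$ and shift it to the left.

1. Since $g=O(q^{\sigma-1})$, crossing $\pm is_0$ shows that $\varphi=O(1)$.
2. Now $g=O(1/q)$, so $\varphi=\sum_\pm A_\pm q^{\pm is_0}+O(q^{-1+\delta})$. The residues $A_\pm$ are fixed multiples of $\tilde g(\pm is_0)$.
3. Inserting this in Eq. (B2) shows that $\tilde g$ continues to $\operatorname{Re}s>-2+\delta$, with poles only at $-1\pm is_0$.

Crossing these poles gives the expansion of Lemma 1, with

$$c_\pm=\frac1{\sqrt2\,a\,[1-K(-1\pm is_0)]}.$$

For a difference $\eta$ of solutions with equal amplitudes, both $\varphi_\eta$ and $g_\eta$ are $O(q^{-2+\delta})$. On the other hand,

$$\mathcal K\varphi_\eta=\frac{2\kappa}q\int_0^\infty\varphi_\eta\,dp+o(1/q).$$

The integral must vanish, which proves Eq. (9).

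The left side of Eq. (10) converges absolutely by Eq. (7) and (K4). Truncate it at $m,n\le\ell$ and use the equations for $x$ and $x'$. What remains is

$$\lambda\sum_{m\le\ell<n}w_mw_n\big[x'_mk^\infty_{mn}(E)x_n-x_mk^\infty_{mn}(E')x'_n\big].$$

By (K1) and (K2), this tends to

$$8\kappa AA'\sin(\vartheta-\vartheta')\int_0^\infty\xi\,L_\infty(1,e^\xi)\sin(s_0\xi)\,d\xi .$$

Since $2\kappa$ times the integral equals $-\frac{d}{ds}K(is)\big|_{s_0}=\chi$, Eq. (10) follows.

## APPENDIX C: STABILITY OF THE TRUNCATED EQUATION

### 1. Absence of solutions localized at the cutoff

Let $0<\sigma<1$ and $|\varphi|\le Cq^\sigma$ on $(0,1]$. We claim that

$$d(q)\varphi(q)-\kappa\int_0^1L_1(q,p)\varphi(p)\,\frac{dp}p=c\,q\tag{C1}$$

implies $\varphi=0$ and $c=0$. We may take both to be real.

Put $p_0=\sqrt3/2$ and extend $\varphi$ by zero. For small $q$, the difference $L_\infty-L_1$ vanishes for $p<p_0-q$. It equals $2q/p+O(q^3)$ for $p>p_0+q$, and it is $O(q)$ in between. Also $1-d(q)=O(q)$. Hence $g=(1-\mathcal K)\varphi$ satisfies $g=c'q+O(q^{1+\sigma})$ at the origin and $g=O(1/q)$ at infinity.

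Shift the contour in Eq. (B1) from $0<\operatorname{Re}s<\sigma$ to the right, past $s=1$. There $K/(1-K)=-1$, so the residue cancels $c'q$. Thus $u=\varphi/q$ is $O(q^{\sigma/2})$.

Dividing Eq. (C1) by $q$ and letting $q\to0$ gives $c=-2\kappa\int_0^{p_0}u\,dp/p$. Next multiply Eq. (C1) by $u/q^2$ and integrate. With products taken in $L^2((0,1),dq/q)$, the result is

$$(u,d\,u)+\kappa(u,Su)=0,\qquad S=\Theta_q+\Theta_p-\frac12\Big(\frac qp+\frac pq\Big)L_1,\tag{C2}$$

where $\Theta_q=\Theta(p_0-q)$.

Let $y=qp/(q^2+p^2)\le\frac12$, so that $L_\infty=2\operatorname{artanh}y$. With $\varrho=L_1/L_\infty\in[0,1]$, we decompose

$$S=1+S_1-S_2,\qquad S_1=\Theta_q+\Theta_p-1-\varrho,\qquad S_2=\varrho\Big(\frac{\operatorname{artanh}y}y-1\Big).$$

The constant kernel $1$ is a nonnegative operator. We have $0\le S_2\le4(\ln3-1)y^2$ and $\int_0^\infty y^2dp/p=\frac12$. Schur's test gives

$$\|S_2\|\le2(\ln3-1)<0.20 .$$

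For $S_1$ we use the Hilbert–Schmidt norm. Let $q\le p$, and put

$$x=q/p,\qquad v=\ln(p^2/p_0^2),\qquad\ell_\pm=\pm\ln(1\pm x+x^2)\ge0.$$

Then $L_\infty=\ell_++\ell_-$. If both variables exceed $p_0$, then $S_1=-1$. Otherwise:

- $S_1=(\ell_++v)/L_\infty$ for $-\ell_+<v<0$;
- $S_1=-(\ell_--v)/L_\infty$ for $0<v<\ell_-$;
- $S_1=0$ elsewhere.

Because $\ell_+\ge\ell_-\ge0$, we have $(\ell_+^3+\ell_-^3)/L_\infty^2\le\ell_+-\ell_-/2$. Moreover, $\int_0^1\ell_+\,dx/x=\pi^2/9$ and $\int_0^1\ell_-\,dx/x=\pi^2/18$. Therefore

$$\|S_1\|^2\le\ln^2p_0+\frac13\int_0^1\frac{\ell_+^3+\ell_-^3}{L_\infty^2}\,\frac{dx}x\le\ln^2p_0+\frac{\pi^2}{36}<0.55^2.$$

Equation (8) gives $d/\kappa\ge\sqrt3/2>0.86$. The left side of Eq. (C2) is thus at least $0.11\,\kappa\|u\|^2$. Hence $u=0$ and $c=0$.

### 2. Proof of Lemma 2

Suppose that Eq. (12) fails. Then there are sequences $M\to\infty$, $E\to E_*$, and $(x,c)$ for which its left side equals one and its right side tends to zero.

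By (K1), $\mathcal D_M$ is uniformly bounded between the two weighted norms in Eq. (12). The row $m=M$ then shows that $\sup_m\hat m^{1/2+\delta}|x_m|$ stays away from zero. Let $m_*$ attain this supremum, and put $\sigma=1-2\delta$. After passing to a subsequence, one of three cases occurs.

**(i) $m_*$ is bounded.** Then $c\to0$, and $x$ converges termwise to a nonzero admissible solution at $E_*$ with $x_{m_0}=0$. This contradicts the choice of $m_0$.

**(ii) $m_*\to\infty$ and $m_*/M\to0$.** Put $\nu=m_*$ and $\varphi_\nu(q)=\nu^{-\sigma/2}\hat m\,x_m$, with $m=\lfloor\nu q^2\rfloor$. These functions are bounded by $(q^2+1/\nu)^{\sigma/2}$. A subsequence has a weak limit with $|\varphi|\le q^\sigma$.

By (K1) and (K2), the exchange sums converge along every sequence of rows with $m/\nu\to q^2>0$. The rescaled source is proportional to $c\,\nu^\delta q$ and tends to zero. With Eq. (8), the limit equation is $\varphi=\mathcal K\varphi$, and the row $m_*$ shows that $\varphi\ne0$.

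The bounded function $q^{-\sigma}\varphi$ thus solves a convolution equation in $\ln q$ with an integrable kernel. Its symbol $1-K(s)$ has no zero on $\operatorname{Re}s=\sigma$. Wiener's lemma forces $\varphi=0$, a contradiction.

**(iii) $m_*/M$ has a positive limit.** The same rescaling with $\nu=M$ gives a solution of Eq. (C1), whose constant is the limit of $cM^\delta/(2\sqrt\pi)$. The row $m_*$ shows that $\varphi$ and this constant do not both vanish. This contradicts part 1. ∎
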